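\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ob}{\mathcal O}
\newcommand{\W}{\mathbf W}
\newcommand{\T}{\mathbf T}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\tqb}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}

\newcounter{introsections}
\newcommand{\introsection}{\vspace{1em}\noindent\stepcounter{introsections}1.\arabic{introsections}.\ }

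\title{Diagonal Forms for Inclusion Matrices of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Wilson and of Frumkin and Yakir on inclusion matrices are extended to all finite classical polar spaces. For a symplectic, unitary or orthogonal space in characteristic $p$, and for all $r\le s$, we give an explicit diagonal form over $\Z[1/p]$ for the inclusion matrix of singular $r$-subspaces against singular $s$-subspaces. This determines its rank over every field of characteristic different from $p$. The proof treats these matrices, as in the geometric Schur duality of Bao, Kujawa, Li and Wang, as divided powers of one Hecke correspondence, acting on all polar spaces at once.

We also show that signed designs in polar spaces exist exactly when the natural divisibility conditions hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
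\tableofcontents

\section{Introduction}

\introsection
In 1990, Wilson \cite{W90} found a diagonal form for the inclusion matrix of $r$-subsets against $s$-subsets of a finite set. In the same year Frumkin and Yakir \cite{FY90} computed the ranks of the analogous matrices for subspaces of $\F_q^n$, over fields whose characteristic does not divide $q$. The corresponding diagonal form is due to Chandler \cite{Ch04}. These results concern geometries of type $A$, and they leave the following question.

\vspace{.1cm}
(Q1). What are the ranks and the elementary divisors, away from the defining characteristic, of the inclusion matrices of finite classical polar spaces?
\vspace{.1cm}

Wilson's answer cannot simply carry over, since these matrices need not have full rank even in characteristic zero, where their structure is known \cite{St80}. In positive characteristic, the results we know of concern points against subspaces, that is, $r=1$. Bagchi, Brouwer and Wilbrink \cite{BBW91} found the $2$-rank for the symplectic quadrangle of odd order. Lataille, Sin and Tiep \cite{LST03} and Lataille \cite{La03} treated symplectic spaces of any rank. Sin and Tiep \cite{ST05}, continuing work of Liebeck, described the permutation modules on singular points. We refer to \cite{Si13} for a survey. The method of \cite{LST03, La03, ST05} is to find the submodule structure of a permutation module, and this is not available for general $r$. To our knowledge no case with $2\le r<s$ had been settled in general.

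Wilson's diagonal form has its origin in design theory. Graver and Jurkat \cite{GJ73} and Wilson \cite{W73} proved that the divisibility conditions for a design suffice if blocks may have negative multiplicities. Ray-Chaudhuri and Singhi \cite{RS89} did the same for vector spaces. Designs in polar spaces are known to exist for every strength, by a probabilistic argument of Wei\ss\ \cite{We25}, but that argument does not determine which indices can occur. This suggests a second question.

\vspace{.1cm}
(Q2). For which parameters is there a signed design in a polar space?

\introsection
We answer (Q1) and (Q2) for all types, all ranks and all $q$.

Let $V$ be a nondegenerate symplectic, Hermitian or quadratic space of Witt index $d$ over $\F_q$, where $q$ is a power of the prime $p$. Let $X_k$ be the set of its singular (that is, totally isotropic or totally singular) subspaces of dimension $k$. The type of $V$ is recorded by a parameter $t$:
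\[
\begin{array}{c|cccccc}
V & O^+_{2d} & U_{2d} & Sp_{2d} & O_{2d+1} & U_{2d+1} & O^-_{2d+2}\\ \hline
t & 1 & q^{1/2} & q & q & q^{3/2} & q^2
\end{array}
\]
The cardinality of $X_k$ is
\[
n_k(d)=\qb dk\prod_{l=d-k}^{d-1}(1+tq^l).
\]
For $r\le s$, let $\W_{rs}$ be the $X_s\times X_r$ matrix whose $(L,S)$-entry is $1$ if $S\subseteq L$, and $0$ otherwise. We set
\[
\Xi_d=\{(i,j)\mid 0\le i\le j\le d\le i+j\}.
\]
For $(i,j)\in\Xi_d$ we write $a=d-j$, $b=i+j-d$, $c=d-i$, and we define
\begin{equation}\label{eq:m}
\begin{split}
m_{ij}={}&q^a\,\frac{[d]!\,[c-a+1]}{[a]!\,[b]!\,[c+1]!}\\
&\cdot\frac{(q^b+tq^c)(q^b+tq^{a-1})\prod_{k=0}^{d-1}(1+tq^k)}
{\prod_{k=0}^{c}(1+tq^k)\prod_{k=-1}^{a-1}(1+tq^k)\prod_{k=2}^{b+1}(1+t^{-1}q^k)}.
\end{split}
\end{equation}
This is the degree of an irreducible character of the isometry group of $V$.

\begin{thm}\label{thm:main}
Let $0\le r\le s\le d$. Over $\Z[1/p]$, the matrix $\W_{rs}$ is equivalent to a diagonal matrix whose nonzero entries are
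\[
\qb{s-r+\min(r-i,\,j-s)}{s-r},\quad\text{repeated $m_{ij}$ times},
\]
where $(i,j)$ runs over the pairs in $\Xi_d$ with $i\le r$ and $j\ge s$. In particular, the rank of $\W_{rs}$ in characteristic $\ell\ne p$ is the sum of those $m_{ij}$ for which this Gaussian coefficient is not divisible by $\ell$.
\end{thm}

A \emph{signed $(r,s,\lambda)$-design} is a function $f:X_s\to\Z$ such that $\sum_{L\supseteq S}f(L)=\lambda$ for every $S\in X_r$.

\begin{thm}\label{thm:design}
Let $0\le r<s\le d$ and $\lambda\in\Z$. A signed $(r,s,\lambda)$-design exists if and only if
\begin{equation}\label{eq:div}
\qb{s-i}{r-i}\ \text{ divides }\ \lambda\, n_{r-i}(d-i)\qquad\text{for all } 0\le i\le r.
\end{equation}
\end{thm}

\introsection
The point of view comes from Bao, Kujawa, Li and Wang \cite{BKLW}. They showed that the Hecke correspondences between varieties of isotropic flags, for all ranks together, are governed by one algebra, a modified coideal subalgebra of $\mathbf U(\mathfrak{gl}(N))$. For $N=3$ the variety is $\bigsqcup_kX_k$, and up to normalization the $\W_{rs}$ are the divided powers of a Chevalley generator. We therefore do not study one matrix, or the modular representations of one group. We study the functions on $\bigsqcup_k X_k$ as a module over the algebra $\Gamma$ of these divided powers, which does not depend on $d$ or on the type of $V$. The modules for different polar spaces can then be compared, and they turn out to be built from one another by operations that imitate the tensor space of \cite{BKLW}. As we need all types and even $q$, the formulas we use are derived directly.

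The modules are introduced in Section~\ref{sec:conv}. In Section~\ref{sec:pure} we define pure $\Gamma$-lattices, which are those for which Wilson's diagonal form holds on both sides of a middle degree. We prove a splitting lemma, and deduce that sums of pure lattices are preserved by two tensor operations. The bases used there are modelled on those of Bier \cite{Bi93}, and the splitting lemma is an elementary version of the vanishing of extensions between Weyl modules and induced modules \cite{CPSK}.

In Section~\ref{sec:point} we decompose the functions under the unipotent radical of the stabilizer of a point. This suffices for quadratic spaces. In the other types the radical is a Heisenberg group, and in Section~\ref{sec:siegel} we use a second decomposition, which passes from a symplectic space to quadratic spaces of half its dimension, and from a Hermitian space to a smaller one. Fourier analysis on unipotent radicals is a familiar tool in this subject; see \cite{Sr14} for the lattice of subspaces and \cite{BCV} for symplectic dual polar graphs over $\C$.

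The outcome is Theorem~\ref{thm:good}: the module of every polar space is a direct sum of pure lattices. In Section~\ref{sec:schur} we count the summands by Schur duality, and prove Theorems~\ref{thm:main} and~\ref{thm:design}.

\introsection
Theorem~\ref{thm:main} says nothing about the $p$-parts of the elementary divisors. That is a problem of a different kind, which to our knowledge is open for general $r$ and $s$ already in type $A$. Theorem~\ref{thm:design} holds over $\Z$, with no prime inverted.

\vspace{.2cm}
Notations: $[n]=(q^n-1)/(q-1)$, $[n]!=[1]\cdots[n]$, and $\tqb nk=[n]!/([k]!\,[n-k]!)$. We write $\F=\F_q$. A point is a subspace of dimension one.

\section{Hecke correspondences on polar spaces}\label{sec:conv}

In this section we fix our conventions on forms, and attach to each polar space a module over a fixed algebra $\Gamma$.

\subsection{Preliminaries on forms}

We refer to \cite{Ta92} for the geometry of the classical groups. Let $V$ be an $\F$-space with an alternating, Hermitian or quadratic form, which may be rescaled by a nonzero constant. We denote by $(\,,)$ the form itself in the first two cases and its polar form in the third. It is linear in the first variable.

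We call $V$ \emph{nondegenerate} if $V^\perp$ contains no nonzero singular vector. This allows quadratic spaces of odd dimension when $p=2$. For a singular subspace $S$ of a nondegenerate space we have $\dim S^\perp=\dim V-\dim S$. The space $S^\perp/S$ is nondegenerate of the same type, and its singular subspaces correspond to those of $V$ containing $S$.

\subsection{The algebra $\Gamma$}\label{sec:gamma}

Fix a prime $\ell\neq p$. Let $\Ob$ be the ring of integers of the field obtained from $\Q_\ell$ by adjoining the $p$th roots of unity. It is a complete discrete valuation ring in which $q$ is a unit.

Let $\Gamma$ be the graded $\Ob$-algebra with basis $F^{(n)}$ in degree $n\ge0$ and multiplication
\begin{equation}\label{eq:gamma}
F^{(m)}F^{(n)}=\qb{m+n}{n}F^{(m+n)}.
\end{equation}
We write $F=F^{(1)}$, and $F^{(n)}=0$ for $n<0$. A \emph{lattice} is a $\Z$-graded $\Gamma$-module which is free of finite rank over $\Ob$. Homomorphisms preserve degrees. Since $F^n=[n]!\,F^{(n)}$, a lattice is determined by the action of $F$, and a graded linear map between lattices is a homomorphism as soon as it commutes with $F$.

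For a lattice $B$, the shift $B\an n$ is given by $B\an n_k=B_{k-n}$. The dual $B^\vee$ is given by $B^\vee_k=\Hom_\Ob(B_{-k},\Ob)$, with $F$ acting by its transpose. We denote by $\sK$ the operator that multiplies $B_k$ by $q^k$. As $\sK F=qF\sK$, replacing $F$ by $qF$ gives an isomorphic lattice. We regard $\Ob$ as a lattice in degree $0$.

\subsection{The module of a polar space}

For nondegenerate $V$, let $M(V)=\bigoplus_kM(V)_k$, where $M(V)_k$ is the space of functions $X_k\to\Ob$. We set
\[
(F^{(n)}f)(L)=\sum_{S\subseteq L,\ \dim L/S=n}f(S).
\]
Counting intermediate subspaces gives \eqref{eq:gamma}, so $M(V)$ is a lattice. The matrix of $F^{(s-r)}:M(V)_r\to M(V)_s$ is $\W_{rs}$. For $V$ of type $O_{2d+1}$, the operator $F$ is the generator $\mathbf f_1$ of \cite[\S3.1]{BKLW} with $n=1$, up to a power of $q^{1/2}$ in each degree.

The isometry group $G$ of $V$ acts on $M(V)$ by lattice automorphisms. We shall use two facts about finite $p$-groups acting on a lattice. The invariants form a direct summand. If the group is elementary abelian, then the lattice is the direct sum of its eigenspaces.

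\section{Pure lattices}\label{sec:pure}

In this section we single out the lattices for which diagonal forms can be read off, and show that they are stable under the operations needed later.

\subsection{String bases}

For $i\le j$, let $\Delta[i,j]$ be the quotient of $\Gamma\an i$ by its part of degree greater than $j$. It has a generator $x$ of degree $i$ and the basis $F^{(n)}x$, $0\le n\le j-i$.

Let $w\in\Z$. A \emph{string basis of weight $w$} of a lattice $B$ is an $\Ob$-basis of the form
\[
\{F^{(n)}x_\alpha\mid 0\le n\le w-2i_\alpha\},
\]
where the $x_\alpha$ are homogeneous of degrees $i_\alpha\le w/2$. In degree $k$ it consists of the $F^{(k-i_\alpha)}x_\alpha$ with $i_\alpha\le\min(k,w-k)$.

\begin{lem}\label{lem:string}
\begin{enumerate}
\item[(a)] Let $B$ have a string basis of weight $w$. For each $r$, the submodule generated by $\bigoplus_{i\le r}B_i$ is spanned by the basis elements with $i_\alpha\le r$. Moreover $B$ has a filtration with quotients $\Delta[i_\alpha,w-i_\alpha]$.
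\item[(b)] The lattices with a string basis of weight $w$ are closed under extensions and direct summands.
\end{enumerate}
\end{lem}

\begin{proof}
If $n>w-2i_\alpha$, then $F^{(n)}x_\alpha$ has degree $k>w-i_\alpha$. The basis elements of that degree have $i_\beta\le w-k<i_\alpha$. Hence, if the $\alpha$ are ordered by increasing $i_\alpha$, the strings of any initial segment span a submodule. This proves (a).

A string basis of an extension is obtained by lifting the generators of the quotient and adjoining those of the submodule.

For direct summands we give an intrinsic criterion. For any lattice $B$, let $g_i(B)$ be the number of elements of degree $i$ in a minimal homogeneous generating set. By Nakayama's lemma it is well defined and additive in $B$. Consider the condition
\begin{equation}\label{eq:gen}
B_k=\sum_{i\le\min(k,w-k)}F^{(k-i)}B_i\qquad\text{for all }k.
\end{equation}
If it holds, then a minimal generating set $\{x_\alpha\}$ lies in degrees at most $w/2$, and the $F^{(k-i_\alpha)}x_\alpha$ with $i_\alpha\le\min(k,w-k)$ span $B_k$. Therefore
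\begin{equation}\label{eq:rank}
\rank B_k\le\sum_{i\le\min(k,w-k)}g_i(B),
\end{equation}
and if equality holds for all $k$, then we have a string basis.

Conversely, let $B$ have a string basis of weight $w$. Then \eqref{eq:gen} holds. The generators $x_\alpha$ form a minimal set, because in degree $k\le w/2$ all the elements $F^{(k-i_\alpha)}x_\alpha$ with $i_\alpha\le k$ belong to the basis. So equality holds in \eqref{eq:rank}. If $B=B'\oplus B''$, then \eqref{eq:gen} holds for both summands, and by additivity so does equality in \eqref{eq:rank}.
\end{proof}

We say that $B$ is \emph{pure of weight $w$} if $B$ has a string basis of weight $w$ and $B^\vee$ has a string basis of weight $-w$. In that case $B\an n$ is pure of weight $w+2n$. We say that $B$ is \emph{good} if it is a direct sum of pure lattices, of any weights.

Since $\Ob$ is complete, the Krull--Schmidt theorem holds for lattices. Together with Lemma~\ref{lem:string}(b) it gives the following.

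\begin{cor}\label{cor:closed}
Good lattices are closed under direct sums, shifts, duals and direct summands.
\end{cor}

\subsection{A diagonal form}

Over a field of characteristic zero, a finite-dimensional graded space with an operator $F$ of degree one is a direct sum of Jordan blocks. A block that occupies the degrees $i,\dots,j$ is said to have \emph{type} $(i,j)$. The number of blocks of each type is determined by the ranks of the powers of $F$. For a lattice $B$, we denote by $\mu_{ij}(B)$ the number of blocks of type $(i,j)$ over the fraction field of $\Ob$.

\begin{prop}\label{prop:diag}
Let $B$ be good and $r\le s$. In suitable bases, $F^{(s-r)}:B_r\to B_s$ has a diagonal matrix whose nonzero entries are
\[
\qb{s-r+\min(r-i,\,j-s)}{s-r},\quad\text{repeated $\mu_{ij}(B)$ times},
\]
for $i\le r$ and $j\ge s$.
\end{prop}

\begin{proof}
We may assume that $B$ is pure of weight $w$. Suppose first that $r+s\le w$. Then $B_r$ has the basis $F^{(r-i_\alpha)}x_\alpha$ with $i_\alpha\le r$. We have
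\[
F^{(s-r)}F^{(r-i_\alpha)}x_\alpha=\qb{s-i_\alpha}{s-r}F^{(s-i_\alpha)}x_\alpha,
\]
and $F^{(s-i_\alpha)}x_\alpha$ is a basis element because $s\le w-i_\alpha$.

Taking $s=w-r$ shows that $F^{w-2r}:B_r\to B_{w-r}$ is bijective over the fraction field, for every $r\le w/2$. Hence all Jordan blocks have $i+j=w$, and $\mu_{i,w-i}(B)=\rank B_i-\rank B_{i-1}$ is the number of $\alpha$ with $i_\alpha=i$. For $i+j=w\ge r+s$ we have $r-i\le j-s$. This proves the proposition when $r+s\le w$.

If $r+s>w$, we apply the first case to the transposed map $B^\vee_{-s}\to B^\vee_{-r}$, and use $\mu_{ij}(B)=\mu_{-j,-i}(B^\vee)$.
\end{proof}

\subsection{A splitting lemma}

\begin{lem}\label{lem:split}
Let $0\to B'\to N\to B\to0$ be an exact sequence of lattices, where $B$ and $B'$ are pure of weights $w$ and $w'$. If $w'\le w+1$, then the sequence splits.
\end{lem}

\begin{proof}
We show that $\operatorname{Ext}^1(B,B')=0$ in the category of graded $\Gamma$-modules. By Lemma~\ref{lem:string}(a), applied to $B$ and to $B'^\vee$, it is enough to split an extension
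\[
0\to\Delta[-j',-i']^\vee\to N\to\Delta[i,j]\to0,\qquad i+j=w,\quad i'+j'=w'.
\]
Such an $N$ is a lattice, and the submodule occupies the degrees $i',\dots,j'$.

If $j'\le j$, then $N$ vanishes in degrees greater than $j$, so any lift of the generator of $\Delta[i,j]$ defines a section. Otherwise $j'\ge j+1$, and $w'\le w+1$ gives $i'\le i$. Then $N^\vee$ vanishes in degrees greater than $-i'$, and the same argument splits the surjection $N^\vee\to\Delta[-j',-i']$.
\end{proof}

\subsection{Tensor operations}

For a lattice $B$, we define $\sR B=B\oplus B\an1$ with
\[
F(x,y)=(Fx,\ x+qFy).
\]

\begin{lem}\label{lem:R}
The module $\sR B$ is a lattice. If $B$ is pure of weight $w$, then $\sR B$ is pure of weight $w+1$.
\end{lem}

\begin{proof}
For $\{\gamma,\delta\}=\{1,q\}$, let $\sR_{\gamma\delta}B=B\oplus B\an1$ with $F(x,y)=(\gamma Fx,\ x+\delta Fy)$. Since $\sum_{h=0}^{n-1}\gamma^h\delta^{n-1-h}=[n]$, we have
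\[
F^{(n)}(x,y)=(\gamma^nF^{(n)}x,\ F^{(n-1)}x+\delta^nF^{(n)}y).
\]
So $\sR_{\gamma\delta}$ is an exact functor on lattices. Furthermore $\sR=\sR_{1q}$ and $(\sR B)^\vee\cong\sR_{q1}(B^\vee)\an{-1}$. By Lemma~\ref{lem:string} it suffices to show that $\sR_{\gamma\delta}\Delta[i,j]$ has a string basis of weight $i+j+1$.

Let $x$ be the generator of $\Delta[i,j]$, and put $x_n=F^{(n)}x$ and $m=j-i$. For $1\le n\le m$, the two elements
\[
F^{(n)}(x,0)=(\gamma^nx_n,\ x_{n-1}),\qquad F^{(n-1)}(0,x)=(0,\ \delta^{n-1}x_{n-1})
\]
form a basis in degree $i+n$. The degrees $i$ and $j+1$ are spanned by $(x,0)$ and by $F^{(m+1)}(x,0)=(0,x_m)$. Thus $(x,0)$ and $(0,x)$ generate a string basis, where the second generator is omitted if $m=0$.
\end{proof}

We now define $\sV B=B\oplus B\an1\oplus B\an1$ and $\sV'B=B\oplus B\oplus B\an1$, with $F$ acting by
\begin{align}
F(x,y,z)&=(Fx,\ \sK x+Fy,\ x+qFz)&&\text{on }\sV B,\label{eq:V}\\
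F(x,y,z)&=(Fx,\ qFy,\ x+q\sK y+qFz)&&\text{on }\sV'B.\label{eq:V'}
\end{align}
Here $\sK$ refers to the grading of $B$. These are lattices, because $F^{(n)}(x,y,z)$ equals, respectively,
\begin{gather*}
(F^{(n)}x,\ F^{(n-1)}\sK x+F^{(n)}y,\ F^{(n-1)}x+q^nF^{(n)}z),\\
(F^{(n)}x,\ q^nF^{(n)}y,\ F^{(n-1)}x+q^nF^{(n-1)}\sK y+q^nF^{(n)}z).
\end{gather*}

\begin{prop}\label{prop:tensor}
If $B$ is good, then $\sV B\cong\sR B\oplus B\an1$ and $\sV'B\cong\sR B\oplus B$. In particular $\sV B$ and $\sV'B$ are good.
\end{prop}

\begin{proof}
The operations are additive, so we may assume that $B$ is pure of weight $w$. The submodule $x=z=0$ of $\sV B$ and the submodule $y=0$ of $\sV'B$ give exact sequences
\[
0\to B\an1\to\sV B\to\sR B\to0,\qquad 0\to\sR B\to\sV'B\to B\to0.
\]
In the second one we have rescaled $qF$ to $F$ on the quotient. By Lemma~\ref{lem:R} the outer terms are pure, and in each sequence the weight of the submodule exceeds that of the quotient by one. Lemma~\ref{lem:split} applies.
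\end{proof}

\begin{rem}
Formula \eqref{eq:V} has the shape of the coproduct of the coideal algebra of \cite{BKLW}, applied to a module and the natural representation of $\mathbf U(\mathfrak{gl}(3))$; see \cite{FL21} for the geometric form of this coproduct. Proposition~\ref{prop:tensor} says that over $\Gamma$ the natural representation may be replaced by the sum of a two-dimensional and a one-dimensional piece.
\end{rem}

\section{A geometric reduction at a point}\label{sec:point}

In this section we decompose $M=M(V)$ under the unipotent radical of a point stabilizer, and express the pieces by means of smaller spaces. We assume that $d\ge1$.

\subsection{Parametrizing $U$-orbits}

Fix singular vectors $e,e'$ with $(e,e')=1$, and put $V'=\an{e,e'}^\perp$. Let $U$ be the group of isometries that fix $e$ and act trivially on $e^\perp/\an e$. It is a $p$-group, and it acts simply transitively on the singular points outside $e^\perp$. For $g\in U$ we define $\nu(g)\in V'$ by $ge'\in e'+\nu(g)+\F e$. Then
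\begin{equation}\label{eq:g}
gx=x-(x,\nu(g))\,e\qquad\text{for }x\in V'.
\end{equation}
The map $\nu:U\to V'$ is a surjective homomorphism. Its kernel $Z$ consists of the transvections with centre $\an e$, and is trivial if $V$ is a quadratic space.

\begin{lem}\label{lem:orbits}
Every singular subspace of $V$ is $U$-conjugate to exactly one of
\[
S,\qquad\an e+S,\qquad\an{e'}+S,
\]
where $S$ runs over the singular subspaces of $V'$. The images under $\nu$ of their stabilizers are $S^\perp\cap V'$, $V'$ and $S$, respectively.
\end{lem}

\begin{proof}
Let $L$ be singular. The image $S$ of $L\cap e^\perp$ in $e^\perp/\an e\cong V'$ is an invariant of its orbit, and so are the conditions $e\in L$ and $L\subseteq e^\perp$. If $e\in L$, then $L=\an e+S$. If $e\notin L\subseteq e^\perp$, then $L$ is the graph of a linear map $S\to\F e$, and it is conjugate to $S$ by \eqref{eq:g}. If $L\not\subseteq e^\perp$, we may move a point of $L$ to $\an{e'}$, after which $L=\an{e'}+S$.

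The first two stabilizers are given by \eqref{eq:g}. If $g$ stabilizes $\an{e'}+S$, then $\nu(g)\in S$. Conversely, for $v\in S$ there is $g_v\in U$ with $g_ve'=e'+v$. It satisfies $\nu(g_v)=v$ and fixes $S$ pointwise.
\end{proof}

\subsection{Multiplication formulas}

Fix a nontrivial character $\psi:\F\to\Ob^\times$. For a linear functional $u$ on $V'$, we set
\[
M_u=\{f\in M\mid f(gL)=\psi\big(u(\nu(g))\big)f(L)\text{ for all }g\in U\text{ and all }L\}.
\]
Then $M^Z=\bigoplus_uM_u$, and each $M_u$ is a direct summand of $M$.

A function $f\in M_u$ is determined by the three elements of $M(V')$ given by
\[
f_0(S)=f(S),\qquad f_+(S)=f(\an e+S),\qquad f_-(S)=f(\an{e'}+S).
\]
By Lemma~\ref{lem:orbits}, these are subject only to the following conditions:
\begin{itemize}
\item $f_0(S)=0$ unless $u=(\,\cdot\,,y)$ for some $y\in S$;
\item $f_+=0$ unless $u=0$;
\item $f_-(S)=0$ unless $u(S)=0$.
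\end{itemize}
For the first condition, note that the functionals vanishing on $S^\perp\cap V'$ are exactly the $(\,\cdot\,,y)$ with $y\in S$.

\begin{lem}\label{lem:mult}
For $f\in M_u$ we have
\begin{align}
(Ff)_0&=Ff_0,\label{eq:f0}\\
(Ff)_+&=\sK f_0+Ff_+&&\text{if }u=0,\label{eq:f+}\\
(Ff)_-(S)&=f_0(S)+q\,(Ff_-)(S)&&\text{if }u(S)=0.\label{eq:f-}
\end{align}
\end{lem}

\begin{proof}
The first formula is clear. The hyperplanes of $\an e+S$ are the $\an e+S_1$, for the hyperplanes $S_1$ of $S$, and the $q^{\dim S}$ complements of $\an e$. These complements are conjugate to $S$, which gives \eqref{eq:f+}.

The hyperplanes of $\an{e'}+S$ are $S$ and the subspaces $\an{e'+v}+S_1=g_v(\an{e'}+S_1)$. Here $S_1$ is a hyperplane of $S$, and $v$ runs over $q$ representatives of $S/S_1$. If $u(S)=0$, then $f$ takes the value $f_-(S_1)$ on each of these $q$ subspaces. This gives \eqref{eq:f-}.
\end{proof}

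\subsection{The eigenspaces}

We call $u$ \emph{tangent} if $u=(\,\cdot\,,y)$ for a nonzero singular vector $y\in V'$. Such a $y$ is unique, since $V'$ is nondegenerate. If $u\ne0$ is not tangent, then $\ker u$ is nondegenerate. Indeed, a nonzero singular vector orthogonal to $\ker u$ would represent a nonzero multiple of $u$.

\begin{prop}\label{prop:point}
\begin{enumerate}
\item[(a)] $M_0\cong\sV M(V')$, compatibly with the isometries of $V'$. (Here $M_0=M^U$ is the eigenspace for $u=0$.)
\item[(b)] If $u\neq0$ is not tangent, then $M_u\cong M(\ker u)\an1$.
\item[(c)] If $u=(\,\cdot\,,y)$ is tangent, and $V''$ is a complement of $\an y$ in $y^\perp\cap V'$, then
\[
M_u\cong\big(\sV'M(V'')\big)\an1\oplus\bigoplus_vM\big((v^\perp\cap V'')/\an v\big)\an2,
\]
where $v$ runs over the nonzero singular vectors of $V''$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows by comparing Lemma~\ref{lem:mult} with \eqref{eq:V}. In (b) we have $f_0=f_+=0$, and $f_-$ is an arbitrary function on the singular subspaces of $\ker u$. By \eqref{eq:f-} the operator acts as $qF$, which may be rescaled to $F$.

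In (c) we have $f_+=0$. The function $f_0$ is supported on the singular subspaces containing $y$, and $f_-$ on the singular subspaces of $\an y\oplus V''$. The group $\Hom(V'',\F)$ acts on $\an y\oplus V''$, where $\phi$ fixes $y$ and sends $x\in V''$ to $x+\phi(x)y$. It permutes the singular subspaces and fixes those containing $y$. By \eqref{eq:f0} and \eqref{eq:f-}, it therefore acts on $M_u$ by lattice automorphisms.

The characters of this group are $\phi\mapsto\psi(\phi(v))$, for $v\in V''$. Its orbits are represented by the subspaces $T$ and $\an y+T$, with $T\subseteq V''$ singular. An eigenfunction for $v$ can be nonzero on $T$ only if $v\in T$, and on $\an y+T$ only if $v=0$. There is no other restriction on these values.

Let $v=0$, and put
\[
h_1(T)=f_0(\an y+T),\qquad h_2(T)=f_-(T),\qquad h_3(T)=f_-(\an y+T).
\]
These are values of $f$ on subspaces of dimensions $\dim T+1$, $\dim T+1$ and $\dim T+2$. The hyperplanes of $\an y+T$ are the $\an y+T_1$, for the hyperplanes $T_1$ of $T$, and $q^{\dim T}$ conjugates of $T$. The function $f_0$ vanishes on the conjugates of $T$. So \eqref{eq:f0} and \eqref{eq:f-} become
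\[
F(h_1,h_2,h_3)=(Fh_1,\ qFh_2,\ h_1+q\sK h_2+qFh_3).
\]
By \eqref{eq:V'}, this eigenspace is $(\sV'M(V''))\an1$.

Let $v\ne0$. Then $f_0=0$, and the eigenspace is zero unless $v$ is singular. In that case $f$ is determined by the values $f_-(T)$ for $T\ni v$, which sit in degree $\dim(T/\an v)+2$. By \eqref{eq:f-} the operator acts on them as $qF$. This gives the remaining summands.
\end{proof}

\begin{cor}\label{cor:quad}
If $V$ is a quadratic space, then $M(V)$ is good.
\end{cor}

\begin{proof}
We use induction on $\dim V$. If $d=0$, then $M(V)=\Ob$ is pure of weight $0$. Otherwise $M(V)=\bigoplus_uM_u$, since $Z=1$. Each $M_u$ is good by Propositions~\ref{prop:point} and~\ref{prop:tensor}.
\end{proof}

\section{A second reduction in the symplectic and unitary cases}\label{sec:siegel}

For symplectic and Hermitian spaces the group $Z$ is nontrivial, and Section~\ref{sec:point} describes only the summand $M^Z$. In this section we reach the rest of $M$ through the stabilizer of a maximal singular subspace.

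\subsection{The setup}

Let $V$ be symplectic or Hermitian of dimension $2n\ge2$. We write $*$ for the transpose in the first case and for the conjugate transpose in the second. Let $\F_0\subseteq\F$ be the field fixed by $*$. After rescaling the form, we may take $V=D\oplus D'$ with $D=D'=\F^n$ and
\[
\big((x,\xi),(x',\xi')\big)=\xi'^*x-x'^*\xi.
\]
The additive group $H$ of $n\times n$ matrices $h=h^*$ acts on $V$ by the isometries $(x,\xi)\mapsto(x+h\xi,\xi)$.

Fix a nontrivial character $\psi_0:\F_0\to\Ob^\times$. The characters of $H$ are the $\psi_0\circ\beta$, where $\beta:H\to\F_0$ is $\F_0$-linear. Accordingly we have an eigenspace decomposition
\[
M=\bigoplus_\beta M^\beta.
\]
The function $x\mapsto\beta(xx^*)$ is a quadratic form on $D$ in the symplectic case, and is given by a Hermitian form on $D$ in the unitary case. We denote the resulting space by $D_\beta$. It is degenerate exactly when there is a nonzero $e\in D$ such that
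\begin{equation}\label{eq:deg}
\beta(ee^*)=0,\qquad\beta(ex^*+xe^*)=0\quad\text{for all }x\in D.
\end{equation}

\subsection{The eigenspaces}

\begin{prop}\label{prop:siegel}
\begin{enumerate}
\item[(a)] If $D_\beta$ is nondegenerate, then $M^\beta\cong M(D_\beta)^\vee\an n$.
\item[(b)] If $D_\beta$ is degenerate, then for a suitable choice of $e,e'$ in Section~\ref{sec:point}, the lattice $M^\beta$ is a direct summand of the sum of those $M_u$ for which $u$ is zero or tangent.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $L$ be singular. Put $A=L\cap D$, let $C$ be the projection of $L$ to $D'$, and let
\[
C^\circ=\{x\in D\mid\xi^*x=0\text{ for all }\xi\in C\}.
\]
Then $A\subseteq C^\circ$, and $A$ and $C$ depend only on the $H$-orbit of $L$. Choose a linear map $\phi:C\to D$ whose graph lies in $L$. As $L$ is singular, we have $\xi'^*\phi(\xi)=\phi(\xi')^*\xi$ for $\xi,\xi'\in C$. Working in a basis of $D'$ that extends a basis of $C$, one sees that $\phi$ is the restriction of some $h\in H$. Thus $L$ is conjugate to $A\oplus C$, whose stabilizer is the $\F_0$-space $\{h\mid hC\subseteq A\}$.

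For $e\in A$, this stabilizer contains $ee^*$ and every $ex^*+xe^*$. By \eqref{eq:deg}, $\beta$ can vanish on it only if $A=0$. When $A=0$, the stabilizer consists of the $h$ with image in $C^\circ$, and is spanned over $\F_0$ by the $xx^*$ with $x\in C^\circ$. So $\beta$ vanishes on it if and only if $C^\circ$ is singular in $D_\beta$.

Hence $M^\beta$ is the space of functions on the singular subspaces $S=C^\circ$ of $D_\beta$, with $S$ in degree $n-\dim S$. The hyperplanes of $C$ correspond to the subspaces $S_1\supset S$ with $\dim S_1/S=1$, and $f$ vanishes on those that are not singular. Therefore $F$ acts on $M^\beta$ as the transpose of $F$ on $M(D_\beta)$.

(b) Choose $e$ as in \eqref{eq:deg}, and choose $e'\in D'$ with $(e,e')=1$. Let $H_e\subseteq H$ be the $\F_0$-span of $ee^*$ and of the $ex^*+xe^*$. Since $\beta(H_e)=0$, the lattice $M^\beta$ is a direct summand of $M^{H_e}$.

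The elements of $H_e$ fix $e$ and act trivially on $e^\perp/\an e$, so $H_e\subseteq U$. We have $Z=\F_0\,ee^*\subseteq H_e$, and $\nu(ex^*+xe^*)=x$ for $x\in D\cap V'$. It follows that $\nu(H_e)=D\cap V'$, and that $M^{H_e}$ is the sum of the $M_u$ with $u(D\cap V')=0$. The subspace $D\cap V'$ is its own orthogonal complement in $V'$. So each such $u$ equals $(\,\cdot\,,y)$ for some $y\in D\cap V'$, and is zero or tangent.
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:good}
For every nondegenerate symplectic, Hermitian or quadratic space $V$, the lattice $M(V)$ is a direct sum of pure lattices.
\end{thm}

\begin{proof}
Quadratic spaces are covered by Corollary~\ref{cor:quad}. We begin with two observations about a Hermitian space $V_m$ of odd dimension $m$.
\begin{enumerate}
\item[(i)] If $m\le3$, then $M(V_m)$ is good. Indeed $M(V_1)=\Ob$. The lattice $M(V_3)$ lies in degrees $0$ and $1$, and $F$ maps a generator of degree $0$ to the constant function $1$. So it is the sum of $\sR\Ob$ and copies of $\Ob\an1$.
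\item[(ii)] The lattice $M(V_m)\an1$ is a direct summand of the lattice of the Hermitian space of dimension $m+3$. This is Proposition~\ref{prop:point}(b), with $u=(\,\cdot\,,y)$ for a nonsingular vector $y$.
\end{enumerate}

Now let $V$ be symplectic or Hermitian of dimension $2n$. We use induction on $n$, the case $n=0$ being trivial, and show that every $M^\beta$ is good.

Suppose that $D_\beta$ is degenerate. For $u$ zero or tangent, Proposition~\ref{prop:point} expresses $M_u$ through spaces of the same kind as $V$, of dimensions $2n-2$, $2n-4$ and $2n-6$. So $M_u$ is good by induction and Proposition~\ref{prop:tensor}. Then $M^\beta$ is good by Proposition~\ref{prop:siegel}(b) and Corollary~\ref{cor:closed}.

Suppose that $D_\beta$ is nondegenerate. By Proposition~\ref{prop:siegel}(a) it suffices to see that $M(D_\beta)$ is good. If $V$ is symplectic, this is Corollary~\ref{cor:quad}. If $V$ is Hermitian, then $D_\beta$ is Hermitian of dimension $n$. For even $n$ we use the induction hypothesis, and for $n=1,3$ we use (i). For odd $n\ge5$ we have $n+3<2n$, so we may use (ii) and the induction hypothesis.

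This completes the induction. Hermitian spaces of odd dimension now follow from (ii) and Corollary~\ref{cor:closed}.
\end{proof}

\section{Schur duality and the diagonal forms}\label{sec:schur}

In this section we compute the numbers $\mu_{ij}(M(V))$ and derive the theorems of the introduction. The structure in characteristic zero is known \cite{St80}. We include a short argument based on the tensor space.

\subsection{The tensor space}

Choose mutually orthogonal hyperbolic pairs $e_k,e'_k$ for $1\le k\le d$. Let $\mathcal B\subseteq G$ be the stabilizer of the flag formed by the $\an{e_1,\dots,e_k}$. We set $\T_d=M(V)^{\mathcal B}$. In type $O_{2d+1}$ this is a specialization of the module of the same name in \cite[\S2.3]{BKLW}, with $N=3$.

\begin{lem}\label{lem:T}
We have $\T_d\cong\sV^d\Ob$. The total number of Jordan blocks of $F$ on $\T_d$ is
\begin{equation}\label{eq:count}
\sum_{b=0}^d\binom db\binom{d-b}{\lfloor(d-b)/2\rfloor}.
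\end{equation}
\end{lem}

\begin{proof}
Let $P\subseteq\mathcal B$ be generated by the groups $U$ attached successively to $e_1$ in $V$, to $e_2$ in $V'$, and so on. Iterating Proposition~\ref{prop:point}(a) gives $M(V)^P\cong\sV^d\Ob$, which has rank $3^d$. The $3^d$ singular subspaces spanned by subsets of $\{e_k,e_k'\}_k$ lie in distinct $\mathcal B$-orbits. Hence $M(V)^P=\T_d$.

By Proposition~\ref{prop:tensor}, $\T_d$ is the sum over $b$ of $\binom db$ copies of $(\sR^{d-b}\Ob)\an b$. The lattice $\sR^m\Ob$ is pure of weight $m$ and has rank $\binom mk$ in degree $k$. All its Jordan blocks meet the degree $\lfloor m/2\rfloor$, so there are $\binom m{\lfloor m/2\rfloor}$ of them.
\end{proof}

\subsection{The multiplicities}

The algebra $\operatorname{End}_G\C[G/\mathcal B]$ is the Iwahori--Hecke algebra of the Weyl group $W_d$ of type $B_d$, with parameters $t$ and $q$. We use the following standard facts, for which see \cite{CIK} and \cite{GP00}.
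\begin{itemize}
\item The constituents $\chi_\lambda$ of $\C[G/\mathcal B]$ are labelled by the irreducible characters $\lambda$ of $W_d$, that is, by the bipartitions of $d$. The space of $\mathcal B$-fixed vectors in $\chi_\lambda$ has dimension $\lambda(1)$.
\item The multiplicity of $\chi_\lambda$ in $\C[X_k]$ equals that of $\lambda$ in the permutation character of $W_d$ on the cosets of $S_k\times W_{d-k}$.
\item The degree of $\chi_\lambda$ is given by Hoefsmit's formula for the generic degree. For $\lambda=((c,a),(b))$ this formula reads \eqref{eq:m}.
\end{itemize}
By Young's rule, $\C[X_k]$ is the multiplicity-free sum of the $\chi_\lambda$ with $\lambda=((c,a),(b))$ and $a+b\le k\le d-a$. The substitution $i=a+b$, $j=d-a$ identifies the set of all such $\lambda$ with $\Xi_d$.

\begin{prop}\label{prop:mult}
We have $\mu_{ij}(M(V))=m_{ij}$ if $(i,j)\in\Xi_d$, and $\mu_{ij}(M(V))=0$ otherwise.
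\end{prop}

\begin{proof}
The operator $F$ is defined over $\Z$, so we may count Jordan blocks over $\C$. We have
\[
\bigoplus_k\C[X_k]=\bigoplus_\lambda\chi_\lambda\otimes L_\lambda,
\]
where $F$ acts on the multiplicity spaces $L_\lambda$. If $\lambda$ corresponds to $(i,j)$, then $L_\lambda$ has dimension one in each of the degrees $i,\dots,j$, and is zero elsewhere. We must show that it is a single block.

Let $\kappa_\lambda\ge1$ be its number of blocks. Taking $\mathcal B$-invariants, we see that $\sum_\lambda\lambda(1)\kappa_\lambda$ equals \eqref{eq:count}. On the other hand,
\[
\lambda(1)=\binom db\left(\binom{d-b}a-\binom{d-b}{a-1}\right),
\]
and summing over $0\le a\le(d-b)/2$ and over $b$ also gives \eqref{eq:count}. Hence $\kappa_\lambda=1$ for all $\lambda$.
\end{proof}

\subsection{The inclusion matrices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:good} and Propositions~\ref{prop:diag} and~\ref{prop:mult}, the matrix $\W_{rs}$ is equivalent over $\Ob$ to the stated diagonal matrix. So these two integer matrices have the same rank, and their invariant factors have the same $\ell$-adic valuations. This holds for every $\ell\ne p$. Therefore they have the same Smith normal form over $\Z[1/p]$.
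\end{proof}

The two extreme ranges take a simple form.

\begin{cor}\label{cor:ends}
\begin{enumerate}
\item[(a)] The nonzero invariant factors of $\W_{rd}$ are powers of $p$. Thus the rank of $\W_{rd}$ is the same in all characteristics different from $p$.
\item[(b)] If $r+s\le d$, then the diagonal entries in Theorem~\ref{thm:main} are the $\tqb{s-i}{r-i}$ for $0\le i\le r$, repeated $n_i(d)-n_{i-1}(d)$ times, where $n_{-1}(d)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a) we have $j=s=d$, so the minimum in Theorem~\ref{thm:main} is zero. In (b), every $(i,j)\in\Xi_d$ with $i\le r$ satisfies $j-s\ge r-i$. No block ends in a degree less than $r$, so $n_i(d)-n_{i-1}(d)$ blocks begin in degree $i$.
\end{proof}

\begin{rem}
Part (b) is Wilson's pattern, and it fails beyond that range. For example, let $V$ have type $Sp_8$ over $\F_2$, and take $r=2$, $s=3$. The pairs that meet degree $2$ are
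\[
(0,4),\quad(1,4),\quad(1,3),\quad(2,4),\quad(2,3),\quad(2,2).
\]
Their multiplicities are $1$, $135$, $119$, $1190$, $3400$, $510$, with sum $n_2(4)=5355$. The last pair does not contribute, so $\W_{23}$ has rank $4845$ over $\Q$. The first two pairs give the entry $[2]=3$, and the others give $1$. Thus the rank is $4709$ in characteristic $3$ and $4845$ in all other odd characteristics. The entry $[3]=7$ of Wilson's pattern does not occur.
\end{rem}

\subsection{Signed designs}

For $i\le k$, let $E^{(k-i)}$ be the operator with matrix ${}^t\W_{ik}$. It is adjoint to $F^{(k-i)}$ for the pairing $\an{f,g}=\sum_Lf(L)g(L)$. A signed $(r,s,\lambda)$-design is an integral solution of $E^{(s-r)}f=\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let $f$ be any rational solution. An element of $X_i$ lies in $n_{r-i}(d-i)$ elements of $X_r$. So \eqref{eq:gamma} gives
\begin{equation}\label{eq:derived}
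E^{(s-i)}f=\lambda\,n_{r-i}(d-i)\Big/\qb{s-i}{r-i}\qquad(0\le i\le r).
\end{equation}
This shows that \eqref{eq:div} is necessary.

Assume \eqref{eq:div}. A system of linear equations with integer coefficients has an integral solution if it has a solution over $\Z_\ell$ for every prime $\ell$. The constant function $f_0=\lambda/n_{s-r}(d-r)$ is a rational solution.

Let $\ell=p$. The number $n_{s-r}(d-r)$ is prime to $p$, so that $f_0$ will do, except possibly when $t=1$ and $s=d$. In that case the maximal singular subspaces fall into two families. Each element of $X_r$ lies in $\prod_{l=1}^{d-r-1}(1+q^l)$ members of each family, and this number is prime to $p$. We then take a suitable constant on one family and zero on the other.

Let $\ell\ne p$. As $\Ob$ is free over $\Z_\ell$ with a basis containing $1$, it suffices to find a solution over $\Ob$. Consider
\[
N=\sum_{i\le r}F^{(s-i)}M(V)_i\subseteq M(V)_s.
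\]
By Theorem~\ref{thm:good} and Lemma~\ref{lem:string}(a), $N$ is spanned by part of an $\Ob$-basis of $M(V)_s$. By \eqref{eq:derived} and \eqref{eq:div}, the functional $\an{f_0,\cdot\,}$ takes values in $\Ob$ on $N$. Its restriction to $N$ therefore extends to a functional $\an{f,\cdot\,}$ with $f\in M(V)_s$. Since $N$ contains $F^{(s-r)}M(V)_r$, we obtain $E^{(s-r)}f=E^{(s-r)}f_0=\lambda$.
\end{proof}

\begin{cor}
Fix $V$ and $r<s$. For every sufficiently large $\lambda$ satisfying \eqref{eq:div}, there is an $(r,s,\lambda)$-design with nonnegative multiplicities.
\end{cor}

\begin{proof}
The constant function $1$ is a design of index $\lambda_0=n_{s-r}(d-r)$. Choose one signed design for each residue class modulo $\lambda_0$ that satisfies \eqref{eq:div}, and add large constants to these finitely many functions.
\end{proof}

\end{document}
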